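\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sing}{\operatorname{sing}}

\begin{document}

\title[Separated variables and bounded holomorphic functions]
{Separated variables and bounded holomorphic functions on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct entire functions $u$ and $v$ for which the curve
$e^{u(x)}+e^{v(y)}=1$ is smooth and irreducible, and its points are separated
by bounded holomorphic functions. Both functions can be taken arbitrarily
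close to the identity on a given compact set, although bounded holomorphic
functions on $e^x+e^y=1$ are constant by a theorem of Demailly and
Wakabayashi. Hence the two-variable form of the Liouville question of Rubel,
Squires, and Taylor has a negative answer. We also identify the obstruction:
if nonconstant entire functions $f$ and $g$ have no finite singular value in
common, then the curve $f(x)=g(y)$ is irreducible and carries no nonconstant
bounded holomorphic function, whatever the growth of $f$ and $g$.
\end{abstract}

\maketitle

\section{Introduction}

A complex space has the \emph{Liouville property} if all bounded holomorphic
functions on it are constant. Irreducible algebraic varieties have this
property. Closed analytic curves in $\C^2$ need not have it, since the unit
disc embeds properly in $\C^2$ \cite{Alexander1977}. Between these classes
lie the hypersurfaces with separated variables,
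\[
 f_1(z_1)+\dots+f_n(z_n)=0,
\]
where the $f_j$ are nonconstant entire functions. Rubel, Squires, and Taylor
proved that they are irreducible when $n\ge3$ \cite{RST1978}, and the question
whether they have the Liouville property goes back to their work. It is
recorded, for three summands, in \cite[Problem~2.55]{HaymanLingham2019}.

The classical results on this question concern two summands. Demailly
\cite{Demailly1979} and Wakabayashi \cite{Wakabayashi1982} proved the
Liouville property for the curve $e^x+e^y=1$. This is not a matter of
potential theory alone, because the curve has a Green function
\cite{LyonsMcKean1984}. Lyons and Sullivan \cite{LyonsSullivan1984} and Lin
\cite{Lin1988} then proved the Liouville property for all nilpotent coverings
of Riemann surfaces without Green function; see the survey
\cite{LinZaidenberg1996}. Their theorem applies to each component of
$e^x=g(y)$, for every nonconstant entire $g$. With two summands
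irreducibility has to be assumed, and the question takes the following form.

\begin{problem}[The Liouville problem for two separated variables]
\label{prob:liouville}
Let $f$ and $g$ be nonconstant entire functions. If the curve $f(x)=g(y)$ in
$\C^2$ is irreducible, must every entire function that is bounded on this
curve be constant on it?
\end{problem}

By Cartan's theorem, every holomorphic function on a closed analytic curve in
$\C^2$ extends to an entire function. The problem therefore asks precisely
for the Liouville property.

We write $D_\rho=\{z:|z|<\rho\}$, $\D=D_1$, and $\T=\partial\D$, and let $m$
be normalized arc length on $\T$. For an entire function $f$, the set
$\sing f$ of \emph{singular values} is the closure in $\C$ of the set of
critical values and finite asymptotic values. Over $\C\setminus\sing f$, the
map $f$ is a covering. Our main result answers
Problem~\ref{prob:liouville} in the negative.

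\begin{theorem}\label{thm:main}
There are entire functions $u$ and $v$ without critical points such that
\[
 C=\{(x,y)\in\C^2:e^{u(x)}+e^{v(y)}=1\}
\]
is a smooth connected curve whose points are separated by bounded holomorphic
functions. The singular values of $e^u$ and of $1-e^v$ lie in $\{0,1\}$.
Moreover, $u$ and $v$ can be chosen arbitrarily close to the identity on any
prescribed compact set.
\end{theorem}

Our second result shows that every counterexample must involve a shared
singular value.

\begin{theorem}\label{thm:disjoint}
Let $f$ and $g$ be nonconstant entire functions with
$\sing f\cap\sing g=\varnothing$. Then the curve $f(x)=g(y)$ is smooth and
connected, and it has the Liouville property.
\end{theorem}

Since $\sing e^x=\{0\}$ and $\sing(1-e^y)=\{1\}$, Theorem~\ref{thm:disjoint}
contains the Liouville theorem of Demailly and Wakabayashi. It needs no
hypothesis on growth or on monodromy. If $f$ and $g$ have finitely many
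singular values, it applies to all but finitely many of the curves
$f(x)-g(y)=c$. For the functions of Theorem~\ref{thm:main}, in particular,
the curve $e^{u(x)}+e^{v(y)}=c$ has the Liouville property for every
$c\notin\{0,1,2\}$, and loses it at $c=1$.

We describe the construction briefly. The functions $e^u$ and $1-e^v$ come
from two subgroups $H$ and $K$ of the deck group $\Gamma$ of the modular
covering. The curve is connected when $\Gamma=HK$, and it is then the
quotient of the disc by $H\cap K$. We therefore need $H$ and $K$ to be large
and their intersection to be small. We enlarge the two groups in turn. While
one is being enlarged, the other is finitely generated, and this makes the
effect on the intersection as small as we please.

\subsection{Related work}

The size of $H\cap K$ is measured by Pommerenke's criterion
\cite{Pommerenke1976} for the surfaces introduced by Widom \cite{Widom1971}.
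The approximating functions come from Nevanlinna's surfaces with finitely many
logarithmic branch points \cite{Nevanlinna1932}. The interpolation lemma in
the proof of Theorem~\ref{thm:disjoint} is a form of a theorem of Carleson
\cite{Carleson1962}, which we prove by Wolff's method.

The device of closing off the modular covering at great depth, while keeping
control of a sum of Green functions or a Green-weighted area, is used by He and
Zhang \cite{HeZhang2026} and by Tang et al.\ \cite{TangEtAl2026} in their
solutions of Nevanlinna's half-plane problem; see also \cite{Eremenko2026}.
There a single covering is closed by reflection, and the quantity in question
has to diverge. Here two coverings are closed alternately, and an orbit sum for
their fibre product has to stay small.

The present paper treats two variables only. Our counterexample has infinite
order, and we do not know whether there is one of finite order.

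\subsection{Declaration of AI usage}

This paper was produced by an AI system. Its proofs have not been refereed or
formally verified.

\subsection{Paper organization}

Section~2 gives the criterion for the existence of bounded functions and shows
that it is stable. Section~3 associates entire functions with subgroups of
$\Gamma$. Section~4 carries out the alternating construction and proves
Theorem~\ref{thm:main}. Section~5, which is independent of the others, proves
Theorem~\ref{thm:disjoint}.

\section{The modular covering and the Widom criterion}

Let $S=\C\setminus\{0,1\}$, and let $\lambda:\D\to S$ be a universal covering
with $\lambda(0)=1/2$. We identify its deck group $\Gamma$ with
$\pi_1(S,1/2)$. This group is free on the classes $a$ and $b$ of the
positively oriented circles $|w|=1/2$ and $|w-1|=1/2$. Let $|\gamma|$ denote
word length, and put $\Gamma_R=\{\gamma\in\Gamma:|\gamma|\le R\}$.

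A subgroup $\Lambda\subset\Gamma$ defines the covering
$S_\Lambda=\Lambda\backslash\D$ of $S$. Its fibre over $1/2$ is the coset
space $\Lambda\backslash\Gamma$, on which the monodromy acts by right
multiplication. In every such covering we denote the trivial coset by $o$.
Put
\[
 P_\Lambda(\zeta)=\sum_{\gamma\in\Lambda}|\gamma'(\zeta)|\quad(\zeta\in\T),
 \qquad W(\Lambda)=\int_\T\log P_\Lambda\,dm.
\]
Then $P_\Lambda\ge1$, and $W(\Lambda)\in[0,\infty]$ increases with $\Lambda$.
We shall use the identities
\begin{equation}\label{eq:identities}
 |\gamma'(\zeta)|=\frac{1-|\gamma(0)|^2}{|\zeta-\gamma^{-1}(0)|^2},
 \qquad
 P_\Lambda(\gamma\zeta)\,|\gamma'(\zeta)|=P_\Lambda(\zeta)
 \qquad(\gamma\in\Lambda).
\end{equation}
The next two lemmas belong to the theory in \cite{Pommerenke1976}. We include
their short proofs.

\begin{lemma}\label{lem:separation}
If $W(\Lambda)<\infty$, then bounded holomorphic functions separate the points
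of $S_\Lambda$.
\end{lemma}

\begin{proof}
Let $\omega$ be the bounded outer function with $|\omega|=1/P_\Lambda$ almost
everywhere on $\T$. By \eqref{eq:identities},
$|\omega\circ\gamma|=|\gamma'|/P_\Lambda$ almost everywhere. Every finite sum
$\sum c_\gamma\,\omega\circ\gamma$ with $|c_\gamma|=1$ is therefore bounded by
$1$ on $\T$, and hence in $\D$. It follows that
$\sum_{\gamma\in\Lambda}|\omega\circ\gamma|\le1$ in $\D$. For each
$B\in H^\infty(\D)$, the series
\[
 \Theta B=\sum_{\gamma\in\Lambda}(B\omega)\circ\gamma
\]
thus defines a bounded $\Lambda$-invariant holomorphic function.

Since $P_\Lambda$ is finite at some point, \eqref{eq:identities} gives
$\sum_{\gamma\in\Lambda}(1-|\gamma(0)|)<\infty$. Consequently every
$\Lambda$-orbit is a Blaschke sequence. Given $z_1$ and $z_2$ in different
orbits, let $B$ be the Blaschke product with zero set
$(\Lambda z_1\cup\Lambda z_2)\setminus\{z_1\}$. As $\Lambda$ acts freely,
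$\Theta B(z_1)=B(z_1)\omega(z_1)\ne0$, whereas $\Theta B(z_2)=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\Lambda\subset\Gamma$ is finitely generated and has infinite index, then
$W(\Lambda)<\infty$.
\end{lemma}

\begin{proof}
The surface $S_\Lambda$ has infinite area, so $\Lambda$ is a finitely generated
Fuchsian group of the second kind. For such a group the limit set $L$ has
measure zero, and $\T\setminus L$ is covered by the translates of a compact set
$E\subset\T\setminus L$. Moreover, with $t_\gamma=1-|\gamma(0)|^2$, one has
$\sum_{\gamma\in\Lambda}t_\gamma^{\,s}<\infty$ for some $s<1$; see
\cite{Beardon1971}.

The set $E$ has positive distance from the orbit of $0$. By
\eqref{eq:identities}, there is a constant $M\ge1$ such that
$t_\gamma/4\le|\gamma'|\le Mt_\gamma$ and $P_\Lambda\le M$ on $E$. Since
$\log P_\Lambda\ge0$, we obtain
\begin{align*}
 W(\Lambda)&\le\sum_{\gamma\in\Lambda}\int_{\gamma E}\log P_\Lambda\,dm
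 =\sum_{\gamma\in\Lambda}\int_E|\gamma'|\log\frac{P_\Lambda}{|\gamma'|}\,dm\\
 &\le M\sum_{\gamma\in\Lambda}t_\gamma\log\frac{4M}{t_\gamma}<\infty.\qedhere
\end{align*}
\end{proof}

The construction rests on the following stability property. Note that it
imposes no condition on the long elements of $H'$.

\begin{lemma}\label{lem:stability}
Let $H$ and $K$ be subgroups of $\Gamma$, with $K$ finitely generated and of
infinite index, and let $\varepsilon>0$. There is an $R$ such that every
subgroup $H'\subset\Gamma$ with $H'\cap\Gamma_R=H\cap\Gamma_R$ satisfies
\[
 W(H'\cap K)\le W(H\cap K)+\varepsilon.
\]
\end{lemma}

\begin{proof}
For every such $H'$,
\[
 P_{H'\cap K}\le P_{H\cap K}+\sum_{\gamma\in K\setminus\Gamma_R}|\gamma'|.
\]
The right-hand side does not depend on $H'$ and lies between $1$ and $2P_K$.
By Lemma~\ref{lem:finite}, $\log P_K$ is integrable. In particular, the
right-hand side tends to $P_{H\cap K}$ almost everywhere as $R\to\infty$. Take
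logarithms and apply dominated convergence.
\end{proof}

\section{Subgroups and entire functions}

A subgroup of $\Gamma$ will be called a \emph{$b$-group} if it is generated by
conjugates of $b$. Each finite subset of a $b$-group $H$ lies in a finitely
generated $b$-group contained in $H$. Let $\nu:\Gamma\to\Z$ be the
homomorphism with $\nu(a)=1$ and $\nu(b)=0$. Its kernel $N$ is the largest
$b$-group, so all $b$-groups have infinite index.

Let $H$ be a $b$-group. The components in $S_H$ of the preimage of
$\{0<|w-1|<3/4\}$ correspond to the orbits of $b$ in $H\backslash\Gamma$. The
component corresponding to a fixed point of $b$ has degree one, and we fill in
its puncture. Doing so for all fixed points gives a Riemann surface
$X_H\supset S_H$ and a locally biholomorphic map
\[
 f_H:X_H\longrightarrow\C\setminus\{0\},\qquad f_H^{-1}(S)=S_H.
\]
For example, $X_N=\C$ and $f_N=\exp$, with $o=-\log2$. If $H\subset H'$ are
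$b$-groups, the covering $S_H\to S_{H'}$ extends to a holomorphic map
$X_H\to X_{H'}$ compatible with $f_H$ and $f_{H'}$.

The homomorphism $H=\pi_1(S_H)\to\pi_1(X_H)$ is onto. If
$\sigma b\sigma^{-1}\in H$, then $b$ fixes the coset $H\sigma$, and
$\sigma b\sigma^{-1}$ is represented by a loop around a filled puncture. These
elements generate $H$, so $X_H$ is simply connected. Being noncompact, it is
conformally the disc or the plane. Define
\[
 r(H)=\sup\bigl\{\rho:\ \exists\,\phi:D_\rho\to X_H\text{ holomorphic},\
 \phi(0)=o,\ (f_H\circ\phi)'(0)=1\bigr\}.
\]
This quantity increases with $H$. By the Schwarz lemma, $r(H)=\infty$ if and
only if $X_H$ is the plane.

\begin{lemma}\label{lem:lifting}
Let $H$ be a $b$-group, let $\phi:\C\to X_H$ be a conformal isomorphism with
$\phi(z_0)=o$, and let $\rho>|z_0|$. There is a finite set $F\subset H$ with
the following property. For every $b$-group $H'\supset F$, there is a
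holomorphic map $\widetilde\phi:D_\rho\to X_{H'}$ such that
$\widetilde\phi(z_0)=o$ and $f_{H'}\circ\widetilde\phi=f_H\circ\phi$.
\end{lemma}

\begin{proof}
Remove from $D_\rho$ the finitely many $1$-points of $f_H\circ\phi$. The
fundamental group of the remaining domain is finitely generated. Let
$F\subset H$ be a finite set generating its image in $\Gamma$. If
$F\subset H'$, then $f_H\circ\phi$ lifts to $S_{H'}$ on this domain. Each
removed $1$-point is simple. Near it, the lift thus gives a section of
$S_{H'}\to S$ over a punctured neighborhood of $1$. The corresponding
component has degree one, so its puncture is filled and the lift extends.
\end{proof}

We next describe $b$-groups combinatorially. For any subgroup
$H\subset\Gamma$, the Schreier graph has vertex set $H\backslash\Gamma$ and an
edge from each vertex $p$ to each of $pa$ and $pb$. Its fundamental group is
$H$. Let $\mathcal T_H$ be the graph obtained by deleting the loops labelled
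$b$. Collapsing these loops gives a surjection $H\to\pi_1(\mathcal T_H)$, whose
kernel is generated by the conjugates of $b$ that lie in $H$. Hence
\[
 H\text{ is a $b$-group}\quad\Longleftrightarrow\quad
 \mathcal T_H\text{ is a tree}.
\]
In this case each $a$-orbit is infinite, and each $b$-orbit is infinite or a
single point. We call the infinite orbits \emph{$a$-lines} and
\emph{$b$-lines}. Since $\mathcal T_H$ has no cycles,
\begin{enumerate}
\item[(T1)] distinct vertices of an $a$-line lie in distinct $b$-orbits;
\item[(T2)] at most one $a$-line meets both of two distinct $b$-lines.
\end{enumerate}
The \emph{height} $\nu(H\sigma)=\nu(\sigma)$ of a vertex is well defined and is
constant on $b$-lines.

To \emph{close} a collection of $b$-lines, we change the action of $\Gamma$ on
$H\backslash\Gamma$ by letting $b$ fix every vertex of these lines. The action
of $a$, and that of $b$ elsewhere, remain the same. Let $H'$ be the stabilizer
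of $o$ for the new action. Then $\mathcal T_{H'}$ is a subtree of
$\mathcal T_H$, so $H'$ is a $b$-group. If the closed lines miss the finite
set $o\Gamma_R$, a word of length at most $R$ traces the same path from $o$ in
both actions, and therefore
\begin{equation}\label{eq:closing}
 H'\cap\Gamma_R=H\cap\Gamma_R.
\end{equation}

\begin{proposition}\label{prop:closing}
Let $H$ be a finitely generated $b$-group, and let $R\ge0$. There is a
$b$-group $\widehat H\supset H$ that has only finitely many $b$-lines and
satisfies $\widehat H\cap\Gamma_R=H\cap\Gamma_R$. The surface
$X_{\widehat H}$ is conformally the plane.
\end{proposition}

\begin{proof}
Enlarge $R$ so that $\Gamma_R$ contains generators of $H$, and close all
$b$-lines that miss $o\Gamma_R$. By \eqref{eq:closing}, the resulting group
$\widehat H$ has the properties in the first assertion.

Write $X=X_{\widehat H}$, and let $u:X\to X_N=\C$ be the natural map, so that
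$e^u=f_{\widehat H}$. It is a covering over $\C\setminus2\pi i\Z$. A $b$-line
of height $n$ gives a logarithmic branch point over $2\pi in$. All other
components of the preimage of a small disc about $2\pi in$ are mapped
conformally onto that disc. If there are no $b$-lines, $u$ is an isomorphism.
Otherwise let $M$ bound the absolute values of their heights. Then $u$ is a
covering over $\C\setminus\{2\pi in:|n|\le M\}$ and has finitely many branch
points over $\C$.

We claim that there are also only finitely many branch points over $\infty$.
The fibre of $u$ over $-\log2$ consists of the vertices of height zero, one on
each $a$-line. The monodromy around $2\pi in$ is $b_n=a^nba^{-n}$, and the
monodromy along a large circle is $c=b_{-M}\cdots b_M$. The nontrivial cycles
of the permutations $b_n$ correspond to the $b$-lines, so there are finitely
many of them. By transitivity they cover the fibre. By (T2), the set $Z$ of
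points that lie in more than one of them is finite. If $p$ and $pb_n\ne p$ are
both outside $Z$, then $pc=pb_n$. Removing $Z$ cuts each of our cycles into
finitely many runs of consecutive points, and each run thus lies in one orbit
of $c$. So $c$ has finitely many orbits, as claimed.

By Nevanlinna's theorem \cite{Nevanlinna1932}, an open simply connected
surface spread over the sphere without critical points and with only finitely
many logarithmic branch points is conformally the plane. This completes the
proof. (A finite orbit of $c$ would give $X$ a puncture, which also forces $X$
to be the plane.)
\end{proof}

The involution $w\mapsto1-w$ interchanges $a$ and $b$. Everything in this
section therefore has a counterpart for \emph{$a$-groups}, the subgroups $K$
generated by conjugates of $a$. For these we fill punctures over $0$, and we
write $g_K:Y_K\to\C\setminus\{1\}$ for the resulting map and $r(K)$ for the
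corresponding radius.

\section{The alternating construction}

To make the curve connected, we must write each element of $\Gamma$ as $hk$
with $h\in H$ and $k\in K$. The difficulty is that the generators added to $H$
have to be fixed first, since they determine how long the new generator of $K$
must be. The following identity allows this. A single finite set serves for
all values of $j$.

\begin{lemma}\label{lem:factorization}
Let $\widehat H$ be a $b$-group with finitely many $b$-lines, and let
$\gamma\in\Gamma$ satisfy $\nu(\gamma)\ne0$. There are $\sigma\in\Gamma$ and
$h_1,h_2,h_3\in\widehat H$ such that
\begin{equation}\label{eq:factorization}
 \gamma=h_3^{\,j}h_1h_2^{-j}\,
 \bigl(\sigma b^jab^{-j}\sigma^{-1}\bigr)^{\nu(\gamma)}
 \qquad\text{for every }j\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Put $d=\nu(\gamma)$, and let $M$ bound the absolute values of the heights of
the $b$-lines. Choose $n$ with $|nd|>M+|\gamma|$, and set $\sigma=\gamma^n$.
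Along the path labelled $\gamma$ that starts at $o\sigma$, all heights exceed
$M$ in absolute value. Every vertex of this path is therefore fixed by $b$. In
particular, $o\sigma\gamma=o\sigma a^d$, and $b$ fixes both $o\sigma$ and
$o\sigma\gamma$. This means that
\[
 h_1=\sigma\gamma a^{-d}\sigma^{-1},\qquad
 h_2=\sigma b\sigma^{-1},\qquad
 h_3=\sigma\gamma b\gamma^{-1}\sigma^{-1}
\]
belong to $\widehat H$. Since $\sigma$ commutes with $\gamma$,
\[
 h_3^{\,j}h_1h_2^{-j}=\sigma\gamma b^ja^{-d}b^{-j}\sigma^{-1}
 =\gamma\,\bigl(\sigma b^jab^{-j}\sigma^{-1}\bigr)^{-d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:adjoin}
Let $K$ be a finitely generated $a$-group, let $\sigma\in\Gamma$, and let
$R\ge0$. For some $j$, the $a$-group
$K'=\langle K,\sigma b^jab^{-j}\sigma^{-1}\rangle$ satisfies
$K'\cap\Gamma_R=K\cap\Gamma_R$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma_R$ contains $\sigma$ and generators of $K$. By the
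counterpart of (T1), the vertices $o\sigma b^j$ of $K\backslash\Gamma$ lie in
distinct $a$-orbits. Choose $j$ so that the $a$-orbit of $o\sigma b^j$ misses
$o\Gamma_R$. If this orbit is a point, then $K'=K$. Otherwise it is an
$a$-line. Close it, and call the resulting group $K''$. By the counterpart of
\eqref{eq:closing}, $K''\cap\Gamma_R=K\cap\Gamma_R$, and so $K\subset K''$.
The word $\sigma b^j$ traces the same path from $o$ as before, and its endpoint
is now fixed by $a$. Thus $K\subset K'\subset K''$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:groups}
Let $H_0$ be a finitely generated $b$-group and $K_0$ a finitely generated
$a$-group containing $a$. There are a $b$-group $H\supset H_0$ and an
$a$-group $K\supset K_0$ such that
\[
 r(H)=r(K)=\infty,\qquad \Gamma=HK,\qquad W(H\cap K)<\infty.
\]
\end{proposition}

\begin{proof}
Enumerate the elements of $\Gamma\setminus N$ as $\gamma_1,\gamma_2,\dots$. We
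construct increasing sequences of finitely generated $b$-groups $H_k$ and
finitely generated $a$-groups $K_k$ such that, for $k\ge1$,
\begin{gather}
 r(H_k)\ge k,\qquad r(K_k)\ge k,\qquad \gamma_k\in H_kK_k,\label{eq:large}\\
 W(H_k\cap K_k)\le W(H_{k-1}\cap K_{k-1})+2^{1-k}.\label{eq:small}
\end{gather}

Suppose that $H_{k-1}$ and $K_{k-1}$ are given. Lemma~\ref{lem:stability} and
Proposition~\ref{prop:closing} provide a $b$-group $\widehat H\supset H_{k-1}$
with finitely many $b$-lines such that $X_{\widehat H}$ is the plane and
\begin{equation}\label{eq:first-half}
 W(\widehat H\cap K_{k-1})\le W(H_{k-1}\cap K_{k-1})+2^{-k}.
\end{equation}
Apply Lemma~\ref{lem:factorization} to $\widehat H$ and $\gamma_k$ to obtain
$\sigma,h_1,h_2,h_3$. Apply Lemma~\ref{lem:lifting}, with $\rho=k$, to the
isomorphism $\phi:\C\to X_{\widehat H}$ normalized by $\phi(0)=o$ and
$(f_{\widehat H}\circ\phi)'(0)=1$, to obtain a finite set
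$F\subset\widehat H$. Let $H_k\subset\widehat H$ be a finitely generated
$b$-group containing $H_{k-1}$, $F$, and $h_1,h_2,h_3$. Then $r(H_k)\ge k$.

Now that $H_k$ is fixed, we use Lemma~\ref{lem:stability} with the roles of
the two groups exchanged. It gives an $R$ such that
\begin{equation}\label{eq:second-half}
 W(H_k\cap\widehat K)\le W(H_k\cap K_{k-1})+2^{-k}
\end{equation}
for every subgroup $\widehat K$ with
$\widehat K\cap\Gamma_R=K_{k-1}\cap\Gamma_R$. For this $R$,
Lemma~\ref{lem:adjoin} gives a group
$K'=\langle K_{k-1},\sigma b^jab^{-j}\sigma^{-1}\rangle$ that agrees with
$K_{k-1}$ on $\Gamma_R$. By \eqref{eq:factorization}, $\gamma_k\in H_kK'$.
The counterpart of Proposition~\ref{prop:closing} gives an $a$-group
$\widehat K\supset K'$ that still agrees with $K_{k-1}$ on $\Gamma_R$, and for
which $Y_{\widehat K}$ is the plane. By the counterpart of
Lemma~\ref{lem:lifting}, there is a finitely generated $a$-group $K_k$ with
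$K'\subset K_k\subset\widehat K$ and $r(K_k)\ge k$. Thus \eqref{eq:large}
holds. Inequality \eqref{eq:small} follows from \eqref{eq:first-half},
\eqref{eq:second-half}, and the monotonicity of $W$.

Put $H=\bigcup H_k$ and $K=\bigcup K_k$. By \eqref{eq:large},
$r(H)=r(K)=\infty$ and $\Gamma\setminus N\subset HK$. If $\gamma\in N$, then
$\gamma a\in HK$, and so $\gamma\in HK$ because $a\in K$. Finally, $H\cap K$
is the increasing union of the groups $H_k\cap K_k$. Monotone convergence,
\eqref{eq:small}, and Lemma~\ref{lem:finite} give
$W(H\cap K)\le W(H_0\cap K_0)+2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho\ge1$. Apply Lemma~\ref{lem:lifting} to the group $N$, the identity
map of $X_N=\C$, and this $\rho$. Let $H_0$ be a finitely generated $b$-group
containing the resulting finite set. Choose $K_0$ in the symmetric way, with
$a\in K_0$, and take $H$ and $K$ from Proposition~\ref{prop:groups}.

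Both $X_H$ and $Y_K$ are planes. Hence $f_H$ and $g_K$ are entire functions
without critical points that omit $0$ and $1$, respectively. We can write
\[
 f_H=e^u,\qquad g_K=1-e^v,
\]
where $u$ and $v$ are entire and have no critical points. Both $f_H$ and $g_K$
are coverings over $S$, so their singular values lie in $\{0,1\}$.

The curve $C=\{f_H(x)=g_K(y)\}$ is smooth because $f_H'$ has no zeros. At each
of its points the common value differs from $0$ and $1$. Thus $C$ is the fibre
product of $S_H$ and $S_K$ over $S$. It is a covering of $S$ with fibre
$(H\backslash\Gamma)\times(K\backslash\Gamma)$, on which $\Gamma$ acts
diagonally. The action is transitive since $\Gamma=HK$, and the stabilizer of
$(o,o)$ is $H\cap K$. Therefore $C$ is connected and isomorphic to
$S_{H\cap K}$. By Lemma~\ref{lem:separation}, bounded holomorphic functions
separate its points.

It remains to compare $u$ and $v$ with the identity. By the choice of $H_0$,
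there is a holomorphic map $\phi:D_\rho\to X_H$ with $f_H(\phi(z))=e^z$.
Choose the affine coordinate on $X_H$ so that $\phi(0)=0$ and $\phi'(0)=1$, and
the logarithm so that $u(0)=0$. Then $u(\phi(z))=z$, so $\phi$ is univalent.
By Koebe's theorem its image contains $D_{\rho/4}$, and on this disc
$|u(x)-x|\le5\rho/4$. The function $u(x)-x$ vanishes to second order at $0$,
so the Schwarz lemma gives
\[
 |u(x)-x|\le\frac{20|x|^2}{\rho}\qquad(|x|<\rho/4).
\]
The same estimate holds for $v$. Since $\rho$ was arbitrary, the proof is
complete.
\end{proof}

\section{Curves without common singular values}

We begin with an expansion for functions defined on a sublevel set.

\begin{lemma}\label{lem:expansion}
For each $\delta\in(0,1)$ there is a constant $A=A(\delta)\ge1/\delta$ with the
following property. Let $\theta:\D\to\D$ be holomorphic and nonconstant, and
let $h$ be holomorphic with $|h|\le1$ on $\Omega=\{|\theta|<\delta\}$. Then
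there are $Q_n\in H^\infty(\D)$ with $\|Q_n\|_\infty\le A^{n+1}$ such that
\[
 h=\sum_{n\ge0}Q_n\theta^n\qquad\text{on }\{|\theta|<1/A\}.
\]
\end{lemma}

\begin{proof}
By iteration, it is enough to write $h=Q+\theta h_1$ on $\Omega$, where
$Q\in H^\infty(\D)$ and $h_1\in H^\infty(\Omega)$ have norms bounded in terms of
$\delta$. Constants $c_i$ below depend only on $\delta$. By Montel's theorem it
suffices to treat $\theta(tz)$ and $h(tz)$ with $t<1$, so we may assume that the
data extend across $\T$.

Fix $\chi_0\in C_c^\infty(D_\delta)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on
$D_{\delta/2}$. Put $\chi=\chi_0\circ\theta$ and
$G=h\,\bar\partial(\chi^2)/\theta$. Expressions containing both $\chi$ and $h$
are extended by zero outside $\Omega$, and are then smooth on $\overline\D$.
Direct differentiation gives
\begin{gather*}
 |G|^2+|\partial G|\le c_1\bigl(|\theta'|^2+\chi^2|h'|^2\bigr),\\
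 \partial\bar\partial\bigl(\chi^2|h|^2\bigr)
 \ge\tfrac12\chi^2|h'|^2-c_2|\theta'|^2.
\end{gather*}
Hence $s=\chi^2|h|^2+(c_2+1)|\theta|^2$ is subharmonic, $0\le s\le c_2+2$, and
$|G|^2+|\partial G|\le c_3\Delta s$. For a smooth subharmonic function $s$,
the measure $\Delta s\,\log(1/|z|)\,dx\,dy$ is a Carleson measure of norm at most
an absolute multiple of $\sup|s|$; this is Uchiyama's lemma
\cite[Appendix~3]{Nikolski1986}. So $|G|^2\log(1/|z|)$ and
$|\partial G|\log(1/|z|)$ are densities of Carleson measures of norm at most
$c_4$. Under these conditions, Wolff's theorem
\cite[Chapter~VIII, Theorem~1.2]{Garnett2007} gives a solution of
$\bar\partial\beta=G$ that is continuous on $\overline\D$ and satisfies
$|\beta|\le c_5$ on $\T$.

The function $Q=\chi^2h-\theta\beta$ is holomorphic in $\D$, and
$|Q|\le1+c_5$ by the maximum principle. This bounds
$\beta=(\chi^2h-Q)/\theta$ on $\{|\theta|\ge\delta/2\}$. On
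$\{|\theta|<\delta/2\}$ the function $\beta$ is holomorphic, so the maximum
principle bounds it there as well. Thus
$h_1=(h-Q)/\theta=(1-\chi^2)h/\theta+\beta$ is holomorphic on $\Omega$ and
bounded in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Let $C=\{f(x)=g(y)\}$. At a point of $C$, the derivatives $f'(x)$ and $g'(y)$
cannot both vanish, so $C$ is smooth. Let $\Phi$ be holomorphic on $C$ with
$|\Phi|\le1$; we do not yet know that $C$ is connected. Our aim is to prove
\begin{equation}\label{eq:fibre}
 \Phi(x_0,y_0)=\Phi(x_1,y_0)
 \qquad\text{whenever }(x_0,y_0),(x_1,y_0)\in C.
\end{equation}
We may assume that $x_0\ne x_1$ and, after subtracting a constant from $f$ and
$g$, that $g(y_0)=0$.

For large $R$, one component $U$ of $\{|f|<R\}$ contains both $x_0$ and $x_1$.
It is simply connected by the maximum principle. Let $\psi:\D\to U$ be conformal
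with $\psi(0)=x_0$, and put
\[
 z_1=\psi^{-1}(x_1),\qquad \theta=\frac{f\circ\psi}{R},\qquad
 \alpha=\frac gR,\qquad V=\{y:|g(y)|<R\}.
\]
The map $\psi$ has finite radial limits almost everywhere, and they lie on
$\partial U$. Thus $\theta$ is an inner function, with
$\theta(0)=\theta(z_1)=0$. As $R\to\infty$, the domain $U$ contains arbitrarily
large discs about $x_0$, so $z_1\to0$ by the Schwarz lemma. For now we keep $R$
fixed. Call $Q\in H^\infty(\D)$ an \emph{interpolant for} $y\in V$ if
\[
 Q(z)=\Phi(\psi(z),y)\qquad\text{whenever }\theta(z)=\alpha(y).
\]

We first construct interpolants that depend holomorphically on $y$. The sets
$\sing f$ and $\sing g$ are closed and disjoint. Hence there is an
$\varepsilon\in(0,1)$, depending on $R$, such that each disc of radius
$\varepsilon R$ centered in $\overline{D_R}$ misses one of them. Fix
$y_*\in V$, and let $B$ be the disc of this radius about $g(y_*)$. If $B$ misses
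$\sing g$, let $\eta$ be the branch of $g^{-1}$ on $B$ through $y_*$, and set
$h(x,y)=\Phi(x,\eta(f(x)))$. Otherwise $B$ misses $\sing f$. For
$x\in f^{-1}(B)$, let then $\xi_x$ be the branch of $f^{-1}$ on $B$ through $x$,
and set $h(x,y)=\Phi(\xi_x(g(y)),y)$. In both cases, for some $t>0$, the
function $h$ is holomorphic on $f^{-1}(B)\times\{|y-y_*|<t\}$, is bounded by $1$,
and agrees with $\Phi$ at the points of $C$ in this set.

Put $\alpha_*=\alpha(y_*)$ and $\mu(w)=(w-\alpha_*)/(1-\overline{\alpha_*}w)$. If
$|\mu(w)|<\delta\le1/2$, then $|w-\alpha_*|<2\delta(1-|\alpha_*|^2)$. Therefore
$\psi$ maps $\{|\mu\circ\theta|<\delta_*\}$ into $f^{-1}(B)$, where
\[
 \delta_*=
 \begin{cases}
  1/2,&1-|\alpha_*|^2\le\varepsilon,\\
  \varepsilon/2,&\text{otherwise}.
 \end{cases}
\]
Expand $h(x,y)=\sum_l h_l(x)\bigl((y-y_*)/t\bigr)^l$, so that $|h_l|\le1$. Apply
Lemma~\ref{lem:expansion} to $\mu\circ\theta$ and to each $h_l\circ\psi$, and
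call the resulting functions $Q_{l,n}$. For $y$ near $y_*$, the series
\[
 Q_y=\sum_{l,n\ge0}Q_{l,n}\Bigl(\frac{y-y_*}{t}\Bigr)^l\mu(\alpha(y))^n
\]
converges in $H^\infty(\D)$, depends holomorphically on $y$, and is an
interpolant for $y$. Moreover, $Q_{y_*}=Q_{0,0}$, and so
\begin{equation}\label{eq:interpolant-bound}
 \|Q_{y_*}\|_\infty\le A(\delta_*).
\end{equation}

Next let $\kappa(z)=\theta(z)/(z(z-z_1))$. This function is holomorphic in $\D$,
with $\|\kappa\|_\infty\le1/(1-|z_1|)$. Near $y_*$, define the holomorphic
function
\begin{equation}\label{eq:J}
 J(y)=\frac1{2\pi i}\int_\T\frac{Q_y(z)\kappa(z)}{\theta(z)-\alpha(y)}\,dz.
\end{equation}
By Frostman's theorem \cite[Chapter~II, Theorem~6.4]{Garnett2007}, for all
$w\in\D$ outside a set of capacity zero, $(\theta-w)/(1-\overline w\theta)$ is a
Blaschke product. Its zeros are simple except for countably many $w$. For a
dense set of $y\in V$, two interpolants thus differ by an element of
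$(\theta-\alpha(y))H^\infty(\D)$, and give the same integral in \eqref{eq:J} by
Cauchy's theorem. The local definitions therefore agree on overlaps, and $J$ is
holomorphic on $V$.

To estimate $J(y_*)$, write
\[
 \frac1{\theta-\alpha_*}
 =\frac{1-|\alpha_*|^2}{(\theta-\alpha_*)(1-\overline{\alpha_*}\theta)}
  -\frac{\overline{\alpha_*}}{1-\overline{\alpha_*}\theta}.
\]
The last term belongs to $H^\infty(\D)$ and does not contribute to \eqref{eq:J}.
Almost everywhere on $\T$, the first term on the right has modulus
$(1-|\alpha_*|^2)/|1-\overline{\alpha_*}\theta|^2$. Its mean is $1$, since the
powers of $\theta$ are orthonormal in $L^2(m)$. With
\eqref{eq:interpolant-bound}, this gives
\[
 |J(y_*)|\le\frac{A(\delta_*)}{1-|z_1|}.
\]
In particular, $J$ is bounded on $V$. Near every finite boundary point of $V$ we
have $\delta_*=1/2$. The Phragm\'en--Lindel\"of principle for bounded functions
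now yields $|J|\le A(1/2)/(1-|z_1|)$ throughout $V$. The constant $A(1/2)$ does
not depend on $R$ or $\varepsilon$.

At $y_0$ we have $\alpha(y_0)=0$, and the residue theorem gives
\[
 J(y_0)=\frac1{2\pi i}\int_\T\frac{Q_{y_0}(z)}{z(z-z_1)}\,dz
 =\frac{\Phi(x_1,y_0)-\Phi(x_0,y_0)}{z_1}.
\]
Hence $|\Phi(x_1,y_0)-\Phi(x_0,y_0)|\le A(1/2)|z_1|/(1-|z_1|)$. Letting
$R\to\infty$ proves \eqref{eq:fibre}.

By \eqref{eq:fibre}, $\Phi(x,y)=\Psi(y)$ for a function $\Psi$ on
$g^{-1}(f(\C))$. The projection of $C$ to the $y$-plane is holomorphic with
discrete fibres, so $\Psi$ is holomorphic. By Picard's theorem, the complement
of its domain is discrete. Since $\Psi$ is bounded, it extends to an entire
function and is constant. Thus $\Phi$ is constant. Taking for $\Phi$ the
indicator function of a component shows that $C$ is connected.
\end{proof}

\end{document}
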